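\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\EL}{\mathrm{EL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}
\title{Universal lattices and strong Banach property \emph{T}\\ for the height}
\author{Claude}
\date{Autonomous unpublished manuscript}
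\maketitle

\begin{abstract}
Kassabov and Nikolov proved that $G=\SL_d(\Z[x_1,\dots,x_k])$ has property $\tau$ for $d\geq 3$.
We show, for the same $d$ and $k$, that $G$ has a Kazhdan projection for all representations on
Banach spaces of nontrivial type whose norms grow at a small exponential rate in the height
(the degree plus the logarithm of the coefficients). In particular every affine isometric action
of $G$ on such a space has a fixed point, and the finite quotients of $G$ are expanders with
respect to it. The proof uses averages over root subgroups, a count of Hankel matrices over
$\Q/\Z$, and a spectral argument which reduces the problem to a finite quotient of $G$.
\end{abstract}

{
\renewcommand{\thetheorem}{\arabic{theorem}}
\section*{Introduction}

Let $R=\Z[x_1,\dots,x_k]$ and let $G=\SL_d(R)$, $d\geq 3$, be a universal lattice.
The main theorem of Kassabov and Nikolov~\cite{KN} is that $G$ has property $\tau$:
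its unitary representations with finite image have a uniform spectral gap.
Shalom and Vaserstein~\cite{Sh,Va} removed the finiteness assumption by proving property \emph{T},
and Ershov and Jaikin-Zapirain~\cite{EJ} extended this to noncommutative rings.

Here we remove unitarity too. Theorem~\ref{main} below allows any Banach space of nontrivial type,
and it allows representations whose norms are unbounded. This is the setting of Lafforgue's strong
Banach property \emph{T}~\cite{La1,La2}, with the growth of the norms measured by the height.

\begin{definition}
For $1<p\leq 2$ and $K\geq 1$ let $\cE=\cE(p,K)$ be the class of complex Banach spaces in which
$$
\Big(\Av\,\big\|\sum \pm\xi_i\big\|^2\Big)^{1/2}\leq K\Big(\sum\|\xi_i\|^p\Big)^{1/p}
$$
for all finite families of vectors, the average being taken over all signs.
A space has nontrivial type if it lies in one of these classes.
\end{definition}

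Uniformly convex spaces have nontrivial type, and so do some nonreflexive spaces.
The class $\cE$ is closed under $\ell^2$-sums and ultraproducts, and the duals of its members lie
in a single class $\cE(p',K')$, see~\cite{Ma}.

For $v\in R$ let $|v|$ be the sum of the absolute values of the coefficients. The \emph{height} of $v$ is
$$
h(v)=\deg v+\log(1+|v|),\qquad h(0)=0 .
$$
We write $e_{ij}(v)$ for the elementary matrix with $v$ in position $(i,j)$.
These matrices generate $G$ by a theorem of Suslin~\cite{Su}.

\begin{definition}
Let $s>0$ and $C\geq 1$. An $(s,C)$-representation is a representation $\pi$ of $G$ by bounded
operators on a space $E\in\cE$ such that
$$
\|\pi(e_{ij}(v))\|\leq Ce^{s\,h(v)}\qquad\mbox{for all }i\neq j\mbox{ and all }v\in R .
$$
\end{definition}

The height extends to a proper length function on $G$: add the largest degree of an entry to the
logarithm of the largest row sum $\sum_j|g_{ij}|$, and take the maximum over $g$ and $g^{-1}$.
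Our growth condition is imposed only on the elementary matrices.
\medskip

Mimura~\cite{Mi} proved the fixed point property of $G$ on $L^p$-spaces for $d\geq 4$, and
de la Salle~\cite{dS} proved strong property \emph{T} for higher rank lattices.
The published results closest to ours are the following two.

\begin{theorem}
\label{known}
(a) \emph{(Oppenheim~\cite{Op2})} For $d\geq 3$ and $k\geq 0$, every affine isometric action of $G$ on a
uniformly convex Banach space has a fixed point.

(b) \emph{(Yao~\cite{Ya})} The group $\SL_3(\Z)$ has strong Banach property T with respect to
every class $\cE(p,K)$.
\end{theorem}

Our main result contains both statements.

\begin{theorem}
\label{main}
Let $d\geq 3$, $k\geq 0$ and $\cE=\cE(p,K)$. There are $s>0$ and finitely supported probability
measures $\mu_1,\mu_2,\dots$ on $G=\SL_d(\Z[x_1,\dots,x_k])$ with the following property.
For every $C\geq 1$ and every $(s,C)$-representation $(\pi,E)$, the operators $\pi(\mu_i)$ converge
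in norm to a projection onto the space $E^G$ of invariant vectors, and this projection commutes with
$\pi(G)$. For fixed $C$ the convergence is uniform in $\pi$.
\end{theorem}

The exponent $s$ does not depend on $C$. The theorem is false without the assumption on the type,
and for $k\geq 1$ it is false with $s=2$, even in finite dimension (Remark~\ref{sharp}).
So the growth condition has the right order of magnitude in the height.

Fix a finite symmetric generating set $\cS$ of $G$ and let $|g|_\cS$ be the word length.

\begin{corollary}
\label{cor}
Let $d\geq 3$, $k\geq 0$, and let $E$ be a real or complex Banach space of nontrivial type.

(a) There is $s'>0$ such that every affine action of $G$ on $E$ whose linear part satisfies
$\|\pi(g)\|=O\big(\exp(s'|g|_\cS^{1/(k+1)})\big)$ has a fixed point.

(b) There is $c$ such that for every finite quotient $\bar G$ of $G$ and every $f:\bar G\to E$ of mean zero
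$$
\sum_{g\in\bar G}\|f(g)\|^2\leq c\sum_{g\in\bar G}\sum_{\sigma\in\cS}\|f(g\sigma)-f(g)\|^2 .
$$
\end{corollary}

For $E=\C$ part (b) is property $\tau$. Unlike~\cite{KN}, we do not compute the constants.
For $k=0$ the height is equivalent to the word length~\cite{LMR}, and Theorem~\ref{main} gives strong
Banach property \emph{T} for $\SL_d(\Z)$. For $k\geq 1$ the two lengths are not equivalent.
Lafforgue's property, which allows growth $e^{s|g|_\cS}$, is then \emph{not} proved here;
compare Question~7 of Chatterji and Kassabov~\cite{CK}.
\medskip

Let $\cA$ be the completion of $\C[G]$ in the norm $\|f\|=\sup\|\pi(f)\|$, where $\pi$ runs over the
$(s,C)$-representations. Split $\{1,\dots,d\}$ into the three blocks $\{1\}$, $\{2\}$, $\{3,\dots,d\}$.
For distinct $a,b\in\{1,2,3\}$ let $X_{ab}$ be the abelian group generated by the $e_{ij}(v)$ with $i$
in block $a$ and $j$ in block $b$. We call these six groups the \emph{root groups}; they generate $G$. Put
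$$
U_+=X_{12}X_{13}X_{23},\quad U_-=X_{21}X_{31}X_{32},\quad
L=\langle X_{23},X_{32}\rangle,\quad L'=\langle X_{12},X_{21}\rangle .
$$
Most of the work goes into the next result.

\begin{theorem}
\label{limits}
Let $s$ be small enough in terms of $d,k,p,K$. For every $C$ the algebra $\cA$ contains elements
$S,T,T'$ such that:

(a) $T$ commutes with $L$, and $gTg'=T$ for $g\in X_{12}X_{13}$, $g'\in X_{21}X_{31}$.
Likewise $T'$ commutes with $L'$, and $gT'g'=T'$ for $g\in X_{13}X_{23}$, $g'\in X_{31}X_{32}$.

(b) $S$ lies in the closure of $\C[L]\,T$ and in the closure of $\C[L']\,T'$.

(c) $S$ is the limit of a sequence of finitely supported probability measures. In every unitary
representation with finite image this sequence tends to $(P_+P_-)^j$, where $P_\pm$ is the
orthogonal projection onto the $U_\pm$-invariant vectors and $j\geq 1$ is fixed.
\end{theorem}

The idea of multiplying averages over the six root groups in cyclic order, and of changing their sizes
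by moves inside Heisenberg subgroups, is due to Oppenheim~\cite{Op1,Op2} and was developed by de Laat
and de la Salle~\cite{LS}. Combining Bourgain's Hausdorff--Young inequality with a triangular
factorization goes back to Lafforgue~\cite{La2}, and is also used in~\cite{Ya}.
We add two ingredients. The first is the construction of $T$ and $T'$, which commute with the large
subgroups $L$ and $L'$. The second is a spectral argument which passes from these elements to invariant vectors.
It needs neither bounded generation nor convexity of the norm, and it does not assume property \emph{T} or $\tau$.
\bigskip

The paper is organized as follows. In Section~\ref{outline} we deduce Theorem~\ref{main} from
Theorem~\ref{limits} and from Lemma~\ref{backward}, which is proved in Section~\ref{heis}.
Section~\ref{hankel} contains the main estimate, and Section~\ref{words} uses it to prove
Theorem~\ref{limits}. In Section~\ref{length} we compare the height with the word length and prove
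Corollary~\ref{cor}.
\bigskip

\textbf{Notation:} The numbers $d,k,p,K$ are fixed throughout. We put $\ee(\theta)=e^{2\pi i\theta}$ and
write $\Av$ for an average over a finite set. The sum of the absolute values of the coefficients of an
element $f$ of a group algebra is $\|f\|_1$. We omit $\pi$ when $\cA$ acts on a representation.
}

\section{Proof of Theorem~\ref{main}}
\label{outline}

Let $s$ be small, fix $C$, and take $S,T,T'$ from Theorem~\ref{limits}.

\begin{lemma}
\label{backward}
For every $M\geq 1$ there is an ideal $I$ of finite index in $R$ with the following property.
Let $\xi_0,\xi_1,\dots$ be vectors in an $(s,C)$-representation such that $T\xi_{l+1}=\xi_l$ and
$\|\xi_l\|=O(M^l)$. Then $\xi_0$ is fixed by all $e_{ij}(v)\in X_{23}\cup X_{32}$ with $v\in I$.
The same holds for $T'$ and $X_{12}\cup X_{21}$.
\end{lemma}

For an ideal $J$ let $\EL(d;J)$ be the normal subgroup of $G$ generated by the $e_{ij}(v)$, $v\in J$.
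We need two facts about it. If $J$ has finite index then so does $\EL(d;J)$, because the quotient is
an extension of $\SL_d(R/J)$ by the finite group $SK_1(R,J;d)$, see~\cite[\S1]{KN}.
Also, by a theorem of Tits~\cite{Ti} (see~\cite[Theorem~3]{Ni}), the subgroup generated by all
$e_{ij}(v)$, $v\in J$, contains $\EL(d;J^2)$.

\begin{lemma}
\label{finite}
For every $M\geq 1$ there is a normal subgroup $G_M$ of finite index in $G$ with the following property.
Suppose that $c\in\cA$ commutes with $T$ and $T'$ and that $\|c\|\leq M$.
Then $G_M$ fixes every vector $\xi$ of an $(s,C)$-representation which satisfies $cS\xi=\xi$.
\end{lemma}
\textbf{Proof:}
By parts (a) and (b) of Theorem~\ref{limits}, $S$ commutes with $T$, and there is $b\in\C[L]$ with
$\|S-bT\|\leq 1/(2M)$. Put $f=c(S-bT)$ and $B=(1-f)^{-1}cb$. Then $B$ commutes with $T$ and
$\|B\|\leq 2M\|b\|$. From $(1-f)\xi=cbT\xi$ we get $\xi=TB\xi$.
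So Lemma~\ref{backward} applies to $\xi_l=B^l\xi$, with a growth rate independent of $c$ and $\xi$.

Repeating this with $T'$, we find an ideal $I$ of finite index, independent of $c$ and $\xi$, such that
$\xi$ is fixed by $e_{2i}(I)$ and $e_{i2}(I)$ for all $i\neq 2$. Taking commutators, $\xi$ is fixed by
every $e_{ij}(I^2)$. Hence we may take $G_M=\EL(d;I^4)$.
$\square$
\medskip

Let $\lambda$ be a boundary point of the spectrum of $S$ in $\cA$ with $|\lambda|\geq 1/2$.
There are $a_i\in\cA$ of norm $1$ with $(S-\lambda)a_i\to 0$. Choose $(s,C)$-representations containing
unit vectors $\xi_i$ with $\|a_i\xi_i\|\geq 1/2$. Their ultraproduct is an $(s,C)$-representation, in
which $(a_i\xi_i)$ is an eigenvector of $S$ with eigenvalue $\lambda$. By Lemma~\ref{finite}, with
$c=\lambda^{-1}$, this vector is fixed by $G_2$. Its orbit spans a representation of the finite group
$G/G_2$, which we can make unitary. By Theorem~\ref{limits}(c), $\lambda$ is an eigenvalue of
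$(P_+P_-)^j$ in a representation of $G/G_2$. These eigenvalues form a finite set $\Lambda\subset[0,1]$.

The set $\{|\lambda|>1/2\}\setminus\Lambda$ is connected and unbounded, and it misses the boundary of the
spectrum. So it misses the spectrum. The trivial representation shows that $1$ is in the spectrum.
Thus $1$ is an isolated point, and the rest of the spectrum lies in a disc of radius less than $1$.
Let $P\in\cA$ be the spectral idempotent of $S$ at $1$.

We have $P=cS$, where $c$ is a holomorphic function of $S$ and so commutes with $T$ and $T'$.
By Lemma~\ref{finite}, any vector $\xi=P\xi$ generates a finite dimensional representation with finite
image. For an invariant inner product $S$ acts there as the contraction $(P_+P_-)^j$.
The generalized $1$-eigenspace of this contraction consists of its fixed vectors, and these are fixed
by $P_-$ and $P_+$, hence by $G$. Therefore
$$
gP=P\qquad\mbox{for all }g\in G .
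$$
It follows that $SP=P$ and $S^i\to P$. So $P$ is a limit of finitely supported probability measures,
and in every $(s,C)$-representation it is a projection onto the invariant vectors.

Take $s$ so small that all this also applies to a class containing the duals of the spaces in $\cE$.
Apply it to the representations $g\mapsto\pi(g^{-1})^*$ and take adjoints. We obtain a limit $P'\in\cA$
of probability measures with $P'g=P'$ for all $g$. Then $P=P'P=P'$, so $Pg=P$ as well.

For the same reason, two limits of probability measures which are invariant on both sides must agree.
So $\pi(P)$ does not depend on the choice of $C$. It remains to choose $\mu_i$ within $1/i$ of $P$ in
the algebra with $C=i$. This proves Theorem~\ref{main}, given Lemma~\ref{backward} and
Theorem~\ref{limits}.

\section{Heisenberg triples: Lemma~\ref{backward}}
\label{heis}

The geometry of the spaces enters only through the following result.

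\begin{theorem}
[Bourgain, \cite{Bo} Theorem 1]
\label{bourgain}
There are $c_0$ and $0<\gamma\leq 1$, depending only on $\cE$, such that
$$
\Av_{c}\,\Big\|\frac1w\sum_{i=1}^w\chi_i(c)\xi_i\Big\|\leq c_0\,w^{-\gamma}\max_i\|\xi_i\|
$$
whenever $\chi_1,\dots,\chi_w$ are distinct characters of a finite abelian group, $c$ runs over this
group, and $\xi_1,\dots,\xi_w$ lie in a space $E\in\cE$.
\end{theorem}

Bourgain bounds the $L^2$-norm of $\sum\chi_i\xi_i$ by a constant times $(\sum\|\xi_i\|^q)^{1/q}$ for some $q>1$,
which gives $\gamma=1-1/q$. The constants are uniform over $\cE$ because $\cE$ is closed under $\ell^2$-sums.

A \emph{triple} over a commutative ring consists of three homomorphisms $\x,\y,\z$ from its additive
group to the units of $\cA$ such that the values of $\z$ commute with those of $\x$ and $\y$, and
$$
\x(a)\y(c)=\y(c)\x(a)\z(ac).
$$
For distinct $i,l,j$ the maps $(e_{il},e_{lj},e_{ij})$ form a triple over $R$.
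If $(\x,\y,\z)$ is a triple then so is $(\y^{-1},\x,\z)$. A triple remains a triple when $\x$ and $\y$
are multiplied by scalar characters.

\begin{lemma}
\label{round}
Let $(\x,\y,\z)$ be a triple, let $\Lambda,\Lambda'$ be finite subsets of the ring, and put $w=|\Lambda|$.
Suppose that $\Lambda'$ is identified with a finite abelian group and that $\chi_a$, $a\in\Lambda$, are
distinct characters of this group. Let $A,B\in\cA$ and let $F$ be a linear combination of values of $\z$.
Assume that for all $a\in\Lambda$ and $c\in\Lambda'$ the elements $A,B,F,\x(a),\y(c)$ have norm at most
$H$, where $H\geq 1$, and that
$$
\|A\x(a)-A\|,\quad \|\y(c)B-B\|,\quad \|\z(ac)F-\chi_a(c)F\|\quad\leq\quad\varepsilon .
$$
Then $\|AFB\|\leq H^5(c_0w^{-\gamma}+3\varepsilon)$.
\end{lemma}
\textbf{Proof:}
The element $AFB$ is within $2H^3\varepsilon$ of
$$
A\x(a)F\y(c)B=A\y(c)\z(ac)F\x(a)B,
$$
which is within $H^4\varepsilon$ of $\chi_a(c)A\y(c)F\x(a)B$. Average over $a$ and $c$ and apply the
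result to a unit vector $\xi$. We get a vector of norm at most
$H^3\,\Av_c\|\Av_a\chi_a(c)\x(a)B\xi\|$, and this is at most $H^5c_0w^{-\gamma}$ by Theorem~\ref{bourgain}.
$\square$
\medskip

For an invertible element $z$ put
$$
F(z;N,\theta)=\frac1N\sum_{b=0}^{N-1}\ee(-b\theta)z^b,\qquad F(z;N)=F(z;N,0).
$$
As a polynomial in $z$ it has $\ell^1$-norm $1$, and
\begin{equation}
\label{shift}
\|(z^b-\ee(b\theta))F(z;N,\theta)\|_1\leq 2|b|/N .
\end{equation}

\noindent\textbf{Proof of Lemma~\ref{backward}:}
We treat $T$; the proof for $T'$ is the same. It suffices to consider one map $\z=e_{ij}$ with values in
$X_{23}$ or $X_{32}$. By Theorem~\ref{limits}(a) it belongs to a triple of elementary matrices with
$T\x(a)=T=\y(c)T$ for all $a,c$.

The sequences $(\xi_l)$ in the lemma form a Banach space $W$ with norm $\sup M^{-l}\|\xi_l\|$,
and we may assume that $W\neq 0$. Any $F\in\C[\z(R)]$ commutes with $T$, so it acts on $W$ with norm at most
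$\|F\|$. Since $F\xi_l=TFT\xi_{l+2}$, this norm is also at most $M^2\|TFT\|$.
Consider a multiplicative functional of the commutative Banach algebra generated by $\z(R)$ on $W$,
and let $\chi(v)$ be its value at $\z(v)$. As $\|\z(bv)\|=O(|b|^s)$ for nonzero $b\in\Z$, the character $\chi$
is unitary. If $F$ is an average of elements $\overline{\chi(v)}\z(v)$, the functional takes the value
$1$ at $F$. So Lemma~\ref{round}, with $A=B=T$, gives
\begin{equation}
\label{one}
1\leq M^2H^5(c_0w^{-\gamma}+3\varepsilon).
\end{equation}

First we show that the values of $\chi$ are roots of unity. Suppose that $\chi(v)=\ee(\theta)$ with
$\theta$ irrational. There are reduced fractions $r/q$ with $q$ arbitrarily large and
$|\theta-r/q|\leq q^{-2}$. Take $w=\lfloor\sqrt q\rfloor$ and
$$
\Lambda=\{av: 0\leq a<w\},\quad \Lambda'=\{0,\dots,q-1\},\quad F=F(\z(v);q^2,\theta),
$$
with the characters $c\mapsto\ee(acr/q)$. We can take $H=O(q^{2s})$ and, by (\ref{shift}),
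$\varepsilon=O(Hq^{-1/2})$. Then (\ref{one}) reads $1=O(q^{12s-\gamma/2})$, which is false if $s<\gamma/24$.

Let $R_D$ be the group of polynomials of degree at most $D$, and put
$$
J_D=\{a\in R:\chi(aR_D)=1\},\qquad w(D,D')=[R_D:R_D\cap J_{D'}].
$$
This index is finite, symmetric in $D,D'$, and nondecreasing. Let $w=w(D,D)$, so that $\chi^w=1$ on
$R_{2D}$. Let $\Lambda'$ consist of the elements of $R_D$ with coefficients in $[0,w)$; we identify it
with $R_D/wR_D$. Let $\Lambda\subset\Lambda'$ represent the classes modulo $R_D\cap J_D$, and let
$\chi_a(c)=\chi(ac)$. Let $F$ be the average of $\overline{\chi(v)}\z(v)$ over the $v\in R_{2D}$ with
coefficients in $[0,w^3(D+1)^{2k})$. Since $|ac|\leq w^2(D+1)^{2k}$, we can take
$$
\varepsilon=2H/w,\qquad H=\|T\|+C\exp\big(s\cdot O_k(1+D+\log w)\big).
$$
If $s$ is small in terms of $\gamma$ and $k$, then (\ref{one}) gives
$$
\log_2w(D,D)\leq c_1+D/4\qquad\mbox{for all }D,
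$$
where $c_1$ does not depend on $\chi$ or on the representation.

This forces $w(D,D)$ to be bounded. Indeed, let $D>2c_1$. Then $w(D,2D)<2^D$, so $w(e,2D)=w(e+1,2D)$ for
some $e<D$. In other words $R_{e+1}\subset R_e+J_{2D}$. Since $R_1J_l\subset J_{l-1}$, induction gives
$R_{e+1+l}\subset R_e+J_{2D-l}$ for $l\leq D$, and in particular $R_D\subset R_e+J_D$. Hence
$$
w(D,D)=w(e,D)=w(D,e)=w(e,e).
$$
So $w(D,D)\leq 4^{c_1}$ for all $D$. The ideal $\bigcap J_D$, on which $\chi$ is trivial, therefore has
index at most $4^{c_1}$.

The finitely generated ring $R$ has only finitely many ideals of index at most $4^{c_1}$.
Let $I$ be their intersection. For $v\in I$ the operator $\z(v)$ on $W$ has spectrum $\{1\}$, and
$\|\z(v)^b\|=o(|b|)$ as $b\to\pm\infty$. By the Gelfand--Hille theorem~\cite{Hi} an operator with these
two properties is the identity.
$\square$

\section{Hankel matrices over $\Q/\Z$}
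\label{hankel}

Lemma~\ref{round} treats one character of $\z$ at a time. To sum over characters we must know that few of
them have small $w$. For a sequence $\theta=(\theta_0,\dots,\theta_l)$ in $\Q/\Z$ let $w(\theta)$ be the order of
the group generated by the rows of the Hankel matrix
$$
(\theta_{i+j}),\qquad 0\leq i\leq\lfloor l/2\rfloor,\quad 0\leq j\leq\lceil l/2\rceil .
$$
The number $w(\theta)$ is a common denominator of the entries, and it does not decrease when $\theta$ is prolonged.

\begin{lemma}
\label{count}
For every $\sigma>2$ the number of sequences $(\theta_0,\dots,\theta_l)$ with $w(\theta)\leq Q$ is at most
$Q^{2\sigma}\zeta(\sigma-1)^{l+1}$, where $\zeta$ is the Riemann zeta function.
\end{lemma}
\textbf{Proof:}
Put $w_i=w(\theta_0,\dots,\theta_i)$, $w_{-1}=w_{-2}=1$ and $n_i=w_i/w_{i-2}$.
In the matrix defining $w_i$ the entry $\theta_i$ occurs only in the lower right corner.
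Let $\Gamma$ be the group generated by all rows but the last, and let $\Gamma_0$ consist of its
elements which vanish outside the last column. Both depend only on $\theta_0,\dots,\theta_{i-1}$, and
$|\Gamma|=|\Gamma_0|w_{i-2}$. So $n_i=q|\Gamma_0|$, where $q$ is the order of the last row modulo $\Gamma$.

Fix $\theta_0,\dots,\theta_{i-1}$. If $\theta_i$ and $\theta_i'$ give the same $n_i$, they give the same $q$,
and $(0,\dots,0,q(\theta_i-\theta_i'))\in\Gamma_0$. Hence a given value of $n_i$ arises from at most $n_i$
values of $\theta_i$. Summing over $\theta_l,\theta_{l-1},\dots,\theta_0$ in turn we get
$$
\sum_\theta(n_0\cdots n_l)^{-\sigma}\leq\zeta(\sigma-1)^{l+1}.
$$
Finally $n_0\cdots n_l=w_{l-1}w_l\leq w(\theta)^2$.
$\square$
\medskip

From now on all objects depend on a large integer $n$, and we put
$$
H=nCe^{sn}.
$$
Implied constants may depend on $d,k,p,K$ and on the fixed parameters of a statement, but never on $n$, $s$ or $C$.
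An element of $\cA$ is \emph{tame} if its norm is at most $H^{O(1)}$. We write
$$
A\approx_\eta B\qquad\mbox{if}\qquad\|A-B\|\leq H^{O(1)}2^{-\eta n},
$$
and $A\approx B$ if this holds for some $\eta>0$ independent of $n,s,C$.
Such relations may be multiplied by tame elements, and $n^{O(1)}$ of them may be added.
A triple over $\Z[t]$ is \emph{tame} if its values at polynomials of degree $O(n)$ with coefficients of
size $2^{O(n)}$ are tame.

\begin{definition}
An $\eta$-link for $\z$ is a product $AB$ of two tame elements such that

(a) $A$ and $B$ commute with $\z(t^l)$ up to $\approx_\eta$ for $0\leq l\leq 2n$;

(b) there is a tame triple $(\x,\y,\z)$ over $\Z[t]$ with $A\x(t^i)\approx_\eta A$ and
$\y(t^i)B\approx_\eta B$ for $0\leq i\leq n$.
\end{definition}

The exponent $\gamma$ may be too small for a sum over characters. But the gains from several links
multiply, and this gives the main estimate.

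\begin{proposition}
\label{expansion}
For $0<\eta\leq 1$ and $\omega>0$ there is an integer $m=m(\eta,\omega)$ such that every product $W$ of
$m$ $\eta$-links for the same $\z$ satisfies
$$
W\approx_{\eta/32}\sum_{\theta\in\Omega}F_\theta W\approx_{\eta/32}\sum_{\theta\in\Omega}WF_\theta ,
$$
where

(i) $\Omega$ is a set of at most $2^{\omega n}$ sequences $(\theta_0,\dots,\theta_{2n})$ in $\Q/\Z$ with
denominators at most $2^{\omega n}$;

(ii) $F_\theta$ is a tame linear combination of values of $\z$, and
$\z(t^l)F_\theta\approx_{\eta/32}\ee(\theta_l)F_\theta$ for $0\leq l\leq 2n$;

(iii) if $\theta\in\Omega$ and $\theta_l=0$ for all $l\leq n/2$, then $\theta_n=0$.
\end{proposition}
\textbf{Proof:}
Put $N=\lceil 2^{\eta n/8}\rceil$, so that the errors in the definition of a link are at most
$H^{O(1)}N^{-8}$. If $t^l$ or $t^i$ is replaced there by a polynomial $b$ in the same range of degrees,
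with $|b|\leq 2^{O(n)}$, then by telescoping the errors are at most $H^{O(1)}|b|N^{-8}$.

Let $Q=\lfloor 2^{\epsilon n}\rfloor$, and let $\Omega_l$ be the set of sequences
$(\theta_0,\dots,\theta_l)$ with $w(\theta)\leq Q$. Choosing first $\sigma$ large in Lemma~\ref{count} and
then $\epsilon>0$ small, we arrange that for large $n$ and $l\leq 2n$
$$
Q^{100}\leq N,\qquad Q\leq 2^{\omega n},\qquad |\Omega_l|\leq\min(2^{\omega n},N^{1/10}).
$$
Choose $m$ with $Q^{\gamma m}\geq N^4$ for large $n$. Put $z_l=\z(t^l)$, $\Omega=\Omega_{2n}$ and
$$
F_\theta=\prod_{i=0}^lF(z_i;N,\theta_i)\qquad\mbox{for }\theta=(\theta_0,\dots,\theta_l).
$$
Then (i) holds, and (ii) follows from (\ref{shift}). Suppose that the first nonzero entry of $\theta\in\Omega$ has
index $l\leq n$. The rows $0,\dots,l$ of its Hankel matrix start in different columns, so their subset
sums are distinct and $2^l\leq Q<2^{n/2}$. This proves (iii).
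\medskip

\emph{Step 1.} Let $\cF\subset\Q/\Z$ be the set of fractions with denominator at most $Q$, so that
$|\cF|\leq Q^2$. Fix $l\leq 2n$ and put $z=z_l$ and $f=1-\sum_{\rho\in\cF}F(z;N,\rho)$. We claim that
\begin{equation}
\label{arcs}
\|fW\|\leq H^{O(1)}Q^8/N .
\end{equation}
Let $M=N^2Q^2$ and $E_\alpha=F(z;M,\alpha)$ for $\alpha\in\R/\Z$. Then
$E_\alpha^m=\sum_bp_b\,\ee(-b\alpha)z^b$ for a probability vector $(p_b)$ on $[0,mM)$.
Choose $b$ with $p_b\geq 1/(mM)$. We have
$$
fW=p_b^{-1}z^{-b}\int_0^1\ee(b\alpha)\,fE_\alpha^mW\,d\alpha .
$$

The $\alpha$ within $N^{-2}$ of $\cF$ have measure at most $2Q^2N^{-2}$. The points of $\cF$ are
$Q^{-2}$-separated, so for such $\alpha$ the value of the polynomial $f$ at $\ee(\alpha)$ is $O(Q^4/N)$.
By (\ref{shift}) also $\|fE_\alpha\|_1=O(Q^4/N)$. These $\alpha$ contribute at most $H^{O(1)}Q^8/N$.

For any other $\alpha$, Dirichlet's theorem gives a reduced fraction $r/q$ with $Q<q\leq N^2$ and
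$|\alpha-r/q|\leq 1/(qN^2)$. Write $l=i+i'$ with $0\leq i,i'\leq n$. For each link $AB$ apply Lemma~\ref{round} with
$$
\Lambda=\{at^i:0\leq a<Q\},\qquad\Lambda'=\{ct^{i'}:0\leq c<q\},\qquad F=E_\alpha
$$
and the characters $c\mapsto\ee(acr/q)$. By (\ref{shift}) we can take $\varepsilon=H^{O(1)}/Q$, so
$\|AE_\alpha B\|\leq H^{O(1)}Q^{-\gamma}$. Moving one factor $E_\alpha$ into each link we obtain
$$
\|E_\alpha^mW\|\leq H^{O(1)}(Q^{-\gamma m}+MN^{-8})\leq H^{O(1)}N^{-4}.
$$
These $\alpha$ contribute at most $H^{O(1)}MQ^2N^{-4}$, and (\ref{arcs}) follows.
\medskip

\emph{Step 2.} Let $\theta$ be obtained by appending $\rho\in\cF$ to an element of $\Omega_{l-1}$, where
$\Omega_{-1}$ consists of the empty sequence. If $w(\theta)>Q$, we claim that
\begin{equation}
\label{large}
\|F_\theta W\|\leq H^{O(1)}N^{-1/2}.
\end{equation}
The entries of $\theta$ have a common denominator $q\leq Q^2$. Let $\chi$ be a character of $\Z[t]$ with
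$\chi(t^i)=\ee(\theta_i)$ for $i\leq l$. Let $\Lambda'$ be the set of polynomials of degree at most
$\lceil l/2\rceil$ with coefficients in $[0,q)$, viewed as a group modulo $q$.
Since $w(\theta)>Q$, there is a set $\Lambda$ of $Q$ polynomials of degree at most $\lfloor l/2\rfloor$,
with coefficients in $[0,q)$, for which the characters $c\mapsto\chi(ac)$ are distinct.
Define $F'$ like $F_\theta$, with $\lceil\sqrt N\rceil$ in place of $N$.
Lemma~\ref{round} applies with $\varepsilon=H^{O(1)}Q^4N^{-1/2}$ and gives
$\|AF'B\|\leq H^{O(1)}Q^{-\gamma}$ for each link. As before $\|(F')^mW\|\leq H^{O(1)}N^{-4}$.
By (\ref{shift}) we have $\|F_\theta(F')^m-F_\theta\|_1=O(nN^{-1/2})$, and (\ref{large}) follows.
\medskip

\emph{Step 3.} Multiply (\ref{arcs}) by $F_\theta$ and sum over $\theta\in\Omega_{l-1}$.
Then use (\ref{large}) to discard the prolongations which are not in $\Omega_l$. This gives
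$$
\Big\|\sum_{\theta\in\Omega_{l-1}}F_\theta W-\sum_{\theta\in\Omega_l}F_\theta W\Big\|
\leq H^{O(1)}N^{1/10}\big(Q^8N^{-1}+Q^2N^{-1/2}\big)\leq H^{O(1)}N^{-1/4}.
$$
Summing over $l\leq 2n$ proves the first relation of the proposition. The second follows because each $F_\theta$
commutes with $W$ up to $H^{O(1)}N^{-7}$.
$\square$

\section{Products of averages: Theorem~\ref{limits}}
\label{words}

Let $n$ run through the numbers $40\cdot 2^i$. We fix, in this order,
$$
\eta=1/40,\quad \eta_1=\eta/32,\quad \eta_2=\eta_1/2,\quad \omega=\eta_2/128,\quad m_0=m(\eta_2,\omega),
$$
$$
\ell=(m_0+1)n,\qquad D=2(k+2)\ell,\qquad r=2\,m\Big(\frac{\eta}{m_0+1},\frac{\omega}{m_0+1}\Big).
$$
It is convenient to treat $x_0=2$ as one more variable. A \emph{monomial} is an element
$u=x_0^{i_0}x_1^{i_1}\cdots x_k^{i_k}$ of $R$, and its \emph{weight} is $\wt(u)=i_0+\dots+i_k$.
For a root group $X$ let $X(\alpha)$ be the set of matrices $e_{ij}(u)\in X$ with $u$ a monomial of weight
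at most $\alpha$. An \emph{average of size $a$} on $X$ is one of the two probability measures
$$
X[a]=\prod_{g\in X(aD)}F(g;N),\qquad N=2^{n/40}\quad\mbox{or}\quad N=2^{n/20}.
$$
The symbol $X[a]$ stands for either of them, and we call the first one \emph{standard}.
The standard average of size $a$ formed with $2n$ in place of $n$ is an average of size $2a$.
Sizes will be at least $1$ and independent of $n,s,C$.

An element of $X$ is a product of $O(1)$ elementary matrices, so $X[a]$ is tame.
So is any product of $n^{O(1)}$ elements of $X(O(n))$ and their inverses. By (\ref{shift}),
\begin{equation}
\label{inv}
\|gX[a]-X[a]\|_1\leq 2\cdot 2^{-\eta n}\qquad\mbox{for }g\in X(aD).
\end{equation}
Writing exponents in base $2$, we see that each element in the support of $X[a]$ is a product of
$n^{O(1)}$ elements of $X(aD+n/20)$.

Arrange the root groups in the cyclic order
$$
X_{12},\ X_{13},\ X_{23},\ X_{21},\ X_{31},\ X_{32}.
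$$
Let $X,Z,Y$ be three consecutive terms, read in either direction. Then $Z$ commutes with $X$ and $Y$,
and each map $e_{ij}$ with values in $Z$ is the third member of a triple of elementary matrices from
$X$ and $Y$. The commutator is biadditive. It takes a pair from $X(\alpha)\times Y(\beta)$ to the
identity, to an element of $Z(\alpha+\beta)$, or to the inverse of one. With (\ref{inv}) this gives the first move.

\begin{lemma}
\label{swap}
If $b\geq a+c+1$, then $X[a]Z[b]$ commutes up to $\approx_\eta$ with $Y[c]$ and with every element of $Y(cD)$.
$\square$
\end{lemma}

The second move changes the size of $Z[b]$. We need it when $Y[c]$ is replaced by something weaker.
A \emph{line} in $Y(cD)$ is a sequence $y_l=e_{ij}(ux_\nu^l)$, $0\leq l\leq 2\ell$, of elements of
$Y(cD)$, where $u$ is a monomial and $0\leq\nu\leq k$.

\begin{definition}
A tame element $B$ is left $(Y,c)$-regular if for every line $(y_l)$ in $Y(cD)$ we have
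$B\approx\sum_\theta B_\theta$, with at most $2^{\omega n}$ tame terms which satisfy
$y_lB_\theta\approx_{\eta_1}\ee(\theta_l)B_\theta$ for all $l$.
Right regularity is defined in the same way using $B_\theta y_l$.
\end{definition}

The estimates are understood to be uniform over the lines. The average $Y[c]$ is $(Y,c)$-regular on both
sides, with one term. Left regularity is preserved by $\approx$ and by tame factors on the right.

\begin{lemma}
\label{change}
Let $X,Z,Y$ be consecutive root groups, let $a,c\geq 1$ be integers, and let $F,F'$ be averages on $Z$ of
sizes $b,b'\in[1,a+c-1]$. If $B$ is left $(Y,c)$-regular, then $X[a]FB\approx X[a]F'B$.
If $B$ is right $(Y,c)$-regular, then $BFX[a]\approx BF'X[a]$.
\end{lemma}
\textbf{Proof:}
We shall prove that
\begin{equation}
\label{step}
X[a]F(z-1)B\approx 0\qquad\mbox{for }z\in Z(bD+n/2).
\end{equation}
If $|b-b'|\leq n/(4D)$, then (\ref{step}) and telescoping give $X[a]FB\approx X[a]FF'B$, and by symmetry
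this is $\approx X[a]F'B$. The general case follows in $O(1)$ such steps.

Let $z=e_{ij}(u)$. By (\ref{inv}) we may assume that $\wt(u)>bD\geq D$. Then $x_\nu^{2\ell}$ divides $u$ for some
$\nu$. Since $\wt(u)\leq(a+c)D-2\ell$, we can write $u=u_1u_2x_\nu^{2\ell}$ with
$\wt(u_1)+2\ell\leq aD$ and $\wt(u_2)+2\ell\leq cD$.
Take a triple of elementary matrices from $X,Y,Z$ with third member $e_{ij}$, and evaluate its members at
$u_1f(x_\nu)$, $u_2f(x_\nu)$ and $u_1u_2f(x_\nu)$ for $f\in\Z[t]$. We get a tame triple $(\x,\y,\z)$ over
$\Z[t]$ with $z=\z(t^{2\ell})$.

Decompose $B$ along the line $\y(t^l)$ and fix one term $B_\theta$. After multiplying $\y$ by a
character of $\Z[t]$ we have
$$
X[a]\x(t^l)\approx_\eta X[a],\qquad \y(t^l)B_\theta\approx_{\eta_1}B_\theta\qquad(0\leq l\leq 2\ell).
$$
With $N_1=\lceil 2^{\eta_2n}\rceil$ and $1\leq \alpha\leq m_0$ put
$$
A_\alpha=\prod_{l=0}^nF\big(\x(t^{2(m_0-\alpha)n+l});N_1\big),\qquad
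B_\alpha=\prod_{l=0}^nF\big(\y(t^{(2\alpha+1)n+l});N_1\big).
$$
Then $X[a]A_\alpha\approx_{\eta_2}X[a]$ and $B_\alpha B_\theta\approx_{\eta_2}B_\theta$.

Let $\alpha>\beta$. The commutator of a term of $A_\alpha$ and a term of $B_\beta$ is a product of
$n^{O(1)}$ elements $\z(\pm qt^l)$ with $0\leq q<N_1^2\leq 2^{n/2}$ and $l\leq 2\ell-n$.
Writing $q$ in base $2$, we see that it is a product of $n^{O(1)}$ elements of $Z(bD)$ and their inverses.
By (\ref{inv}) it is absorbed by $F$, so $FA_\alpha B_\beta\approx_\eta FB_\beta A_\alpha$.
Insert $A_1\cdots A_{m_0}B_1\cdots B_{m_0}$ in front of $B_\theta$ and reorder. We obtain
$$
X[a]F(z-1)B_\theta\approx_{\eta_2}X[a]F(z-1)WB_\theta,\qquad W=A_1B_1\,A_2B_2\cdots A_{m_0}B_{m_0}.
$$

Each $A_\alpha B_\alpha$ is an $\eta_2$-link for the same homomorphism $f\mapsto\z(t^{2\ell-n}f)$.
Put $z_l=\z(t^{2\ell-n+l})$. Then $z_n=z$, and $z_l\in Z(bD)$ for $l\leq n/2$.
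Note that $\eta_2/32=4\omega$. Proposition~\ref{expansion} gives $W\approx_{4\omega}\sum_\psi F_\psi W$.
If $\psi_n=0$, then $(z-1)F_\psi\approx_{4\omega}0$. Otherwise $\psi_l\neq 0$ for some $l\leq n/2$, and
$$
FF_\psi\approx_\eta Fz_lF_\psi\approx_{4\omega}\ee(\psi_l)FF_\psi .
$$
Since $|\ee(\psi_l)-1|\geq 2^{-\omega n}$, we get $FF_\psi\approx_{3\omega}0$.
In both cases $F(z-1)F_\psi\approx_{3\omega}0$. There are at most $2^{2\omega n}$ pairs $(\theta,\psi)$,
so (\ref{step}) follows.

For a right regular $B$ reverse all products. The links are then $B_\alpha A_\alpha$, and they come from the triple
$(\y^{-1},\x,\z)$.
$\square$

\begin{corollary}
\label{five}
Consider a product of averages on five consecutive root groups, in their cyclic order or its reverse,
with integer sizes at least $2$. Up to $\approx$ it does not depend on the three middle averages.
\end{corollary}
\textbf{Proof:}
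By Lemma~\ref{change}, a middle average can be changed as long as its size stays below the sum of the sizes of its
neighbours. Let $(b,c,b')$ be the middle sizes. If $c<b+b'$, raise $c$ to $b+b'-1$.
Now $c\geq b,b'$, and we can pass to $(c,c,c)$. From there we reach $(c,c+1,c)$ and then $(c+1,c+1,c+1)$,
with any choice of the three averages.
$\square$
\medskip

We now construct $T$. Put $Y=X_{32}$ and $Y'=X_{23}$. A \emph{letter} is one of the products
$$
V^+[a,b]=X_{13}[a]X_{12}[b],\qquad V^-[a,b]=X_{21}[a]X_{31}[b],
$$
with positive integers $a,b$. Its \emph{slope} is $b-a$. A \emph{word} is a product of letters with
alternating signs. By Lemma~\ref{change}, the size $b$ of a letter next to a $(Y,c)$-regular element can be changed
within $[1,a+c-1]$. Next to a $(Y',c)$-regular element, $a$ can be changed within $[1,b+c-1]$.

\begin{lemma}
\label{slope}
Let $c\geq 1$. A word of $r$ letters with slopes at least $c+1$ is $(Y,c)$-regular on both sides.
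A word of $r$ letters with slopes at most $-c-1$ is $(Y',c)$-regular on both sides.
\end{lemma}
\textbf{Proof:}
Let $e_{ij}(ux_\nu^l)$ be a line in $Y(cD)$ and put $\z(f)=e_{ij}(uf(x_\nu))$.
By Lemma~\ref{swap} the letters commute with the elements of the line up to $\approx_\eta$.
The group $Y$ lies between $X_{31}$ and $X_{12}$. So $\z$ belongs to a tame triple whose first two members
are elementary matrices in these groups, in either order, with entries $\pm uf(x_\nu)$ and $f(x_\nu)$.
By (\ref{inv}), the product of two adjacent letters is therefore a link for $\z$, with $\ell$ in the role of $n$ and
$\eta/(m_0+1)$ in the role of $\eta$. Now apply Proposition~\ref{expansion} and the definition of $r$.
The proof for $Y'$ uses $X_{13}$ and $X_{21}$ instead.
$\square$
\medskip

The two conditions in this lemma exclude each other, but a suitable word satisfies both conclusions.
For $1\leq i\leq 3r$ put
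$$
\sigma_i=2\min(i,\,r+1,\,3r+1-i)+1 .
$$
A \emph{core} is a word of $3r$ letters with sizes $(a_i,b_i)=(4q,(4+\sigma_i)q)$ for some integer
$q\geq 1$, or a word obtained from such a word by exchanging $a_i$ and $b_i$ for all $i$.

\begin{lemma}
\label{core}
If a word contains a core, then up to $\approx$ it does not depend on the averages in the letters outside that core.
\end{lemma}
\textbf{Proof:}
By symmetry we may assume that the core has positive slopes, and consider the letters to its left.
All slopes in the core are at least $3$. For $i=1,\dots,r$ in turn, the letters $i+1,\dots,i+r$ have
slopes at least $q\sigma_i+2$. They form a left $(Y,q\sigma_i+1)$-regular element, so we may change $b_i$ to $1$.
Thus the core is $\approx$ to a word whose first $r$ slopes are at most $-3$.

Let $B$ be the core preceded by some letters, and assume by induction that $B$ does not depend on their
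averages. Giving them slope $3$ shows that $B$ is left $(Y,2)$-regular. Giving them slope $-3$, and
using the second form of the core, shows that $B$ is left $(Y',2)$-regular.
So in $V^\pm[a,b]B$ we may change $b$ within $[1,a+1]$ and $a$ within $[1,b+1]$.
These moves connect all pairs of positive integers, which completes the induction.
$\square$
\medskip

Let $K_n$ be the core with $q=1$, positive slopes and standard averages which begins with $V^+$.
It ends with $V^-$ because $r$ is even. Let $K_n^*$ be obtained from it by exchanging $a_i$ and $b_i$.
The word $K_{2n}$ is a core for $n$, with $q=2$. By Lemma~\ref{core},
\begin{equation}
\label{cauchy}
K_nK_n\approx K_nK_{2n}\approx K_{2n}K_{2n},\qquad K_nK_n\approx K_nK_n^*\approx K_n^*K_n^* .
\end{equation}

Next consider the product of standard averages
$$
\Theta_n=X_{12}[2]\,X_{13}[5]\,X_{23}[2]\,X_{21}[2]\,X_{31}[5]\,X_{32}[2].
$$
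By Corollary~\ref{five} we may replace its four middle factors by those of $\Theta_{2n}$.
Lemma~\ref{swap} then allows us to reverse each half, which gives the order
$X_{23},X_{13},X_{12},X_{32},X_{31},X_{21}$. This is the reversed cyclic order, and the two remaining
factors are now in the middle. We replace them too and reverse the halves again. Hence
\begin{equation}
\label{hexagon}
\Theta_n\approx\Theta_{2n}.
\end{equation}

Finally let $j=3r$. We claim that
\begin{equation}
\label{factor}
\Theta_n^j\approx(Y'[2]Y[2])^j\,K_nK_n .
\end{equation}
By Lemma~\ref{swap}, $\Theta_n\approx Y'[2]\,V^+[5,2]\,Y[2]\,V^-[2,5]$.
Suppose that $Y[2]$ stands between two letters of opposite signs. The three together form a product as in
Corollary~\ref{five}, so the size $b$ of the letter on the left can be given any value which is at least
$a+3$. After that $Y[2]$ can be moved across this letter by Lemma~\ref{swap}.
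The same holds for $Y'[2]$, with $a$ and $b$ exchanged.
In this way we move the factors $Y[2]$ and $Y'[2]$ of $\Theta_n^j$ to the front, one after another from
left to right. The last two to move are $Y'[2]$ and then $Y[2]$, and both cross the first $3r$ letters.
As they do so we choose $a_i=4q$ and then $b_i=(4+\sigma_i)q$, with a large constant $q$.
What remains is a word of $6r$ letters which begins with a core $K'$. By Lemma~\ref{core} it is
$\approx K'K_n\approx K_nK_n$. This proves (\ref{factor}).
\medskip

The errors in (\ref{cauchy}), (\ref{hexagon}) and (\ref{factor}) are at most
$(nCe^{sn})^{O(1)}2^{-\delta n}$, where $\delta>0$ and the implied constant do not depend on $s$ or $C$.
Choose $s$ so small that these errors decay exponentially in $n$, even after multiplication by the tame
element $(Y'[2]Y[2])^j$. Then, for every $C$, the limits
$$
T=\lim K_nK_n=\lim K_n^*K_n^*,\qquad S=\lim\Theta_n^j
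$$
exist in $\cA$, and (\ref{factor}) shows that $S$ lies in the closure of $\C[L]\,T$.
By Lemma~\ref{swap}, $K_nK_n$ commutes with $Y(2D)$ and $K_n^*K_n^*$ commutes with $Y'(2D)$, up to
$\approx_\eta$. For small $s$ these errors also tend to $0$, so $T$ commutes with $L$.
The invariance of $T$ on the two sides follows in the same way from (\ref{inv}).
By (\ref{inv}), the image of $X[a]$ in a finite quotient of $G$ tends to the uniform measure on the image
of $X$. This gives part (c).

To obtain $T'$, apply the reflection of the cyclic order which exchanges $X_{12}$ with $X_{23}$ and
$X_{21}$ with $X_{32}$. All our arguments are invariant under it. It takes $\Theta_n$ to the product with
both halves reversed, which is $\approx\Theta_n$. So it produces $T'$ with the same $S$.
Theorem~\ref{limits} is proved. $\square$

\section{On the word length of $G$}
\label{length}

In this section we prove Corollary~\ref{cor} and discuss the hypotheses of Theorem~\ref{main}.
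We need the following estimate; a polynomial bound of this kind is also used in~\cite{Op2}.

\begin{lemma}
\label{word}
We have $|e_{ij}(v)|_\cS=O\big((1+h(v))^{k+1}\big)$.
\end{lemma}
\textbf{Proof:}
For $k=0$ this is the logarithmic distortion of unipotent elements in $\SL_d(\Z)$, see~\cite{LMR}.
Let $k\geq 1$, and let $g\in G$ have the block
$\left(\begin{smallmatrix}x_k&-1\\1&0\end{smallmatrix}\right)$ in its upper left corner and agree with the
identity elsewhere. The upper left entries $\phi_l$ of the powers $g^l$ satisfy
$x_k\phi_l=\phi_{l+1}+\phi_{l-1}$, with $\phi_0=1$ and $\phi_{-1}=0$.
So $x_k^l$ is a sum of at most $2^l$ terms taken from $\phi_0,\dots,\phi_l$. Hence
$v=\sum_{l\leq\deg v}v_l\phi_l$ with $v_l\in\Z[x_1,\dots,x_{k-1}]$ and $h(v_l)\leq 2h(v)$. The product
$$
\prod_l g^le_{13}(v_l)g^{-l}=e_{13}(v)e_{23}(v')
$$
has length at most $\sum_l|e_{13}(v_l)|_\cS+O(\deg v)$, and its commutator with $e_{21}(1)$ is
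$e_{23}(\pm v)$. The lemma follows by induction on $k$ and conjugation by signed permutation matrices.
$\square$
\medskip

\noindent\textbf{Proof of Corollary~\ref{cor}:}
After complexifying we may assume that $E\in\cE(p,K)$.

(a) Extend the affine action to a linear representation on $E\oplus_2\C$ which preserves $E\times\{1\}$.
By the cocycle identity, the norm of $g$ in this representation is
$O\big((1+|g|_\cS)\exp(s'|g|_\cS^{1/(k+1)})\big)$. By Lemma~\ref{word} it is an $(s,C)$-representation for
some $C$ if $s'$ is small. The vector $\lim\mu_i(0,1)$ is invariant and lies in $E\times\{1\}$.

(b) By Theorem~\ref{main} there is one measure $\mu=\mu_i$ with $\|\mu f\|\leq\|f\|/2$ for all $\bar G$
and all $f\in\ell^2(\bar G;E)$ of mean zero. Then $\|f\|\leq 2\|\mu f-f\|$. The right side is at most a
constant times $\max_{\sigma\in\cS}\|\sigma f-f\|$, because $\mu$ has finite support.
$\square$

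\begin{remark}
\label{sharp}
\emph{The conclusion of Theorem~\ref{main} fails for the regular representation on $\ell^1(G)$, which has no
invariant vectors although every probability measure acts with norm $1$.
For $k\geq 1$ it also fails with $s=2$. Indeed $G$ acts affinely on the space of complex $d\times d$ matrices by
$$
g\cdot A=\Big(g(0)A+\frac{\partial g}{\partial x_1}(0)\Big)g(0)^{-1}.
$$
The associated linear representation on a Hilbert space of dimension $d^2+1$ is a $(2,2)$-representation.
But $e_{12}(x_1)$ acts by a nonzero translation, so there is no fixed point.}
\end{remark}

There are at least $\exp(cN^{k+1})$ polynomials of height at most $N$, for some $c>0$ and all large $N$.
So the exponent in Lemma~\ref{word} cannot be lowered, and our averages do involve elements of word length
about $n^{k+1}$. This is why the method does not reach growth $e^{s|g|_\cS}$ when $k\geq 1$.

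\end{document}
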